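\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Uniform bounds for orbit intersections]{Uniform bounds in the orbit intersection problem for linear spaces and semiabelian varieties}
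\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intersections of orbits, uniform bounds, semiabelian varieties, affine maps, polynomial-exponential equations}
\subjclass[2020]{Primary: 37P55. Secondary: 11B37, 11D61.}

\begin{abstract}
Let $\Phi_1,\dots,\Phi_r$ be self-maps of a semiabelian variety of dimension $g$, let $\alpha_i$ be a non-preperiodic point of $\Phi_i$, and let $S$ be the set of $(n_1,\dots,n_r)$ with $\Phi_1^{n_1}(\alpha_1)=\dots=\Phi_r^{n_r}(\alpha_r)$. Ghioca and Nguyen proved that $S$ is a finite union of linear one-parameter families when the characteristic is $0$ and no eigenvalue of the maps is a root of unity. We prove a uniform theorem, valid for all self-maps in every characteristic. The set $S$ is a finite union of linear or exponential families, and it is covered by $c(g)=\exp(O(g^6))$ such families. Suppose that all or none of the orbits are polynomial modulo torsion, as is the case under the hypothesis of Ghioca and Nguyen. If one orbit has irreducible Zariski closure, then either $\#S\le c(g)$ or $S$ is a single linear family. If this closure has $\kappa$ components, then $S$ is a union of at most $\kappa c(g)$ linear families, and the exponent of $\kappa$ is best possible. For affine maps of $K^N$ in characteristic $0$ we obtain bounds that depend only on $N$ and $r$.
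\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and $K$ is an algebraically closed field. The orbit of a point $\alpha$ under a self-map $\Phi$ is $\cO_\Phi(\alpha)=\{\Phi^n(\alpha):n\in\N_0\}$, and $\alpha$ is preperiodic when this set is finite.

The Dynamical Mordell--Lang Conjecture \cite{BGT16} concerns the times at which one orbit visits a subvariety. The orbit intersection problem is a variant with several independent times. Let $\Phi_1,\dots,\Phi_r$, with $r\ge2$, be self-maps of a variety $X$, let $\alpha_i\in X(K)$ be non-preperiodic for $\Phi_i$, and put
\begin{equation}\label{eq:S}
S=\{(n_1,\dots,n_r)\in\N_0^r:\ \Phi_1^{n_1}(\alpha_1)=\dots=\Phi_r^{n_r}(\alpha_r)\}.
\end{equation}
Since the orbits are infinite, a point of $S$ is determined by any one of its coordinates.

\begin{question}[Ghioca--Nguyen \cite{GN17}]\label{q}
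Under what conditions is $S$ a finite union of sets $\{(a_1k+b_1,\dots,a_rk+b_r):k\in\N_0\}$ with $a_i,b_i\in\N_0$?
\end{question}

In characteristic $0$, Ghioca and Nguyen showed that $S$ has this form for self-maps of semiabelian varieties and for affine maps of $K^N$, provided that no eigenvalue of their differentials is a root of unity \cite[Theorems~1.4 and~1.6]{GN17}. This extended a result of Ghioca, Tucker and Zieve \cite{GTZ11}. Their theorems give no bound for the number of families.

The problem has also been studied for polynomials \cite{GTZ12} and rational functions \cite{Pak26} in one variable, for loxodromic automorphisms of affine surfaces \cite{Abb24}, and for \'etale endomorphisms of projective varieties under hypotheses on the growth of heights \cite{San18,Shi17}. Rout \cite{Rou20} gave upper bounds for certain special polynomial maps.

\emph{Our aim is to control the number of families in terms of the dimension, in both settings of \cite{GN17} and with no hypothesis on the eigenvalues.}

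We need two definitions. For a rational number $q>0$, put $[k]_q=1+q+\dots+q^{k-1}$, so that $[k]_1=k$. A \emph{segment} is a subset of $\N_0^r$ of the form
\begin{equation}\label{eq:segment}
\{(a_1[k]_{q_1}+b_1,\dots,a_r[k]_{q_r}+b_r):\ k\in\N_0,\ k<\ell\},
\end{equation}
where $a_i\in\Q^\times$, $b_i\in\N_0$ and $\ell\in\N\cup\{\infty\}$. It is \emph{linear} if every $q_i$ equals $1$. In an infinite segment the $a_i$ and $q_i$ are necessarily positive integers.

An orbit $(x_n)$ in a vector space of characteristic $0$ is \emph{polynomial} if $k\mapsto x_{Mk+j}$ is a polynomial map for some $M\in\N$ and $j\in\N_0$. An orbit in a semiabelian variety $X$ is polynomial if its image in $X(K)\otimes\Q$ is. The $r$ orbits in \eqref{eq:S} are \emph{unmixed} if all of them or none of them are polynomial, and \emph{mixed} otherwise. In the mixed case we call \eqref{eq:segment} \emph{exponential} if, for some $q\ne1$, we have $q_i=q$ for the polynomial orbits and $q_i=1$ for the others.

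\begin{remark}\label{rem:GN}
Every self-map of a semiabelian variety is a group endomorphism $\varphi$ followed by a translation. The leading coefficient of an infinite polynomial orbit is a non-zero vector of $X(K)\otimes\Q$ fixed by some $\varphi^M$. If no eigenvalue of $D\varphi$ is a root of unity, then $\varphi^M-1$ is an isogeny and there is no such vector. The same argument applies to affine maps. So under the hypothesis of \cite{GN17} no orbit is polynomial, and the orbits are unmixed.
\end{remark}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds with $c(g)=\exp(Cg^6)$. Let $X$ be a semiabelian variety of dimension $g$ over an algebraically closed field $K$ of any characteristic. For $1\le i\le r$, let $\Phi_i:X\to X$ be a morphism and let $\alpha_i\in X(K)$ be non-preperiodic for $\Phi_i$. Define $S$ by \eqref{eq:S}.
\begin{itemize}
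\item[(a)] The set $S$ is contained in a union of at most $c(g)$ segments, and is itself a finite union of segments. All these segments are linear if the orbits are unmixed, and exponential if they are mixed.
\item[(b)] Suppose that the orbits are unmixed and that the Zariski closure $Y$ of $\cO_{\Phi_1}(\alpha_1)$ is irreducible. If $\#S>c(g)$, then $S$ is a single linear segment, and for each $i$ there are $a\in\Z\setminus\{0\}$ and $b\in\N$ with $\Phi_i^b|_Y=(\Phi_1|_Y)^a$. Here $a<0$ occurs only when $\Phi_1|_Y$ is an automorphism.
\item[(c)] Suppose that the orbits are unmixed and that the Zariski closure of $\cO_{\Phi_1}(\alpha_1)$ has $\kappa$ irreducible components. Then $S$ is a union of at most $\kappa\,c(g)$ linear segments.
\end{itemize}
\end{theorem}

The constant $c(g)$ does not depend on the field, the variety, the maps, the points, or the number $r$ of orbits. By (a), the set $S$ has the form in Question~\ref{q} if and only if it is finite or the orbits are unmixed. By (b), if a Zariski dense orbit shares more than $c(g)$ points with a second orbit, and the two are unmixed, then the maps have a common iterate (allowing negative iterates of automorphisms).

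One would like $S$ itself always to be a union of at most $c(g)$ segments. This is false. In Section~\ref{sec:remarks} we show that the factor $\kappa$ in (c) cannot be replaced by $\kappa^{1-\varepsilon}$ for any fixed $\varepsilon>0$, whatever the function $c(g)$, even under the hypothesis of \cite{GN17}. We also show that (c) fails for mixed orbits, even dense ones. We do not know the true order of growth of $c(g)$.

For affine maps the factor $\kappa$ is not needed.

\begin{theorem}\label{thm:affine}
For all $N\ge1$ and $r\ge2$ there is a constant $c(N,r)$ with the following property. Let $K$ have characteristic $0$, let $\Phi_1,\dots,\Phi_r$ be affine self-maps of $K^N$, and let $\alpha_i$ be non-preperiodic for $\Phi_i$. Define $S$ by \eqref{eq:S}.
\begin{itemize}
\item[(a)] If the orbits are unmixed, then $S$ is a union of at most $c(N,r)$ linear segments.
\item[(b)] If the orbits are mixed, then $S$ is contained in a union of at most $c(N,r)$ exponential segments, and is itself a finite union of exponential segments.
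\end{itemize}
\end{theorem}

\begin{example}
Long finite segments must be allowed in a uniform statement. The orbit of $1$ under $x\mapsto2x$ and the orbit of $2^B$ under $x\mapsto x/2$ give $S=\{(k,B-k):0\le k\le B\}$.
\end{example}

Section~\ref{sec:dioph} contains the diophantine input. Our main tool is a theorem of Schlickewei and Schmidt \cite{SS00}, whose bound involves the degree of a number field. For Theorem~\ref{thm:affine} we must remove this dependence. We do so by comparing an equation with its Galois conjugates and applying the uniform bound for unit equations, an idea that goes back to Schmidt \cite{Sch99}. Corvaja, Schmidt and Zannier \cite{CSZ10} obtained a degree-free bound for the single equation $\alpha_1^{x_1}\cdots\alpha_n^{x_n}=f(x_1,\dots,x_n)$ with multiplicatively independent $\alpha_i$. Theorem~\ref{thm:affine} is proved in Section~\ref{sec:affine}. As in \cite{GN17}, the equations we use come from individual Jordan coordinates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:semiab}, where $X(K)\otimes\Q$ takes the place of the $p$-adic tangent space used in \cite{GN17}.

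Finally, we comment on characteristic $p$. There Theorem~\ref{thm:affine} fails, because $S=\{(p^k,p^k):k\in\N_0\}$ occurs for affine maps of the line \cite[Section~1]{GN17}. Rout \cite{Rou21} studied this phenomenon. He also obtained the conclusion of Question~\ref{q} for two self-maps of a torus in characteristic $p$, assuming that each minimal polynomial has a dominant root and does not vanish at any root of unity. Like him, we work in the finitely generated group containing the orbits. Theorem~\ref{thm:main} removes the assumption of a dominant root and applies to all semiabelian varieties.

\section{Some polynomial-exponential equations in two variables}\label{sec:dioph}

\subsection{Some known results}
A vanishing sum is \emph{minimal} if no proper non-empty subsum vanishes. Every vanishing sum splits into minimal ones.

An \emph{exponential polynomial of order $t$} is a sequence $\sum_ip_i(k)\nu_i^k$, indexed by $k\in\Z$, with distinct bases $\nu_i\in\C^\times$, non-zero polynomials $p_i$, and $t=\sum_i(1+\deg p_i)$. The sequences $k^j\nu^k$ are linearly independent. In particular, if $\Gamma\subset\C^\times$ is a finitely generated torsion-free group, then the finite sums $\sum_{\nu\in\Gamma}c_\nu\nu^k$ form a ring of Laurent polynomials. This ring is a domain, and its units are the sums with exactly one term.

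\begin{theorem}[Evertse--Schlickewei--Schmidt {\cite[Theorem~1.1]{ESS02}}]\label{thm:ESS}
Let $c_1,\dots,c_s\in\C^\times$ and let $\Gamma\subset(\C^\times)^s$ be a subgroup of rank $\rho$. The equation $c_1u_1+\dots+c_su_s=1$ has at most $\exp((6s)^{3s}(\rho+1))$ solutions $u\in\Gamma$ for which no non-empty subsum on the left vanishes.
\end{theorem}

\begin{theorem}[Schmidt \cite{Sch00}]\label{thm:Schmidt}
The set of zeros in $\Z$ of an exponential polynomial of order $t$ is a union of single points and residue classes, whose total number is bounded in terms of $t$.
\end{theorem}

\begin{theorem}[Schlickewei--Schmidt {\cite[Theorem~1]{SS00}}]\label{thm:SS}
Let $L$ be a number field of degree $D$, and let $I$ be a finite set partitioned into blocks $I_1,\dots,I_h$. For $i\in I$, let $p_i\in L[y_1,\dots,y_e]$ be a non-zero polynomial of total degree $\delta_i$, and let $\chi_i:\Z^e\to L^\times$ be a homomorphism. Put $B=\max\{e,\sum_i\binom{e+\delta_i}{e}\}$. Suppose that $y=0$ is the only $y\in\Z^e$ such that $\chi_i(y)=\chi_{i'}(y)$ whenever $i$ and $i'$ lie in the same block. Then there are fewer than $2^{35B^3}D^{6B^2}$ points $y\in\Z^e$ at which each of the $h$ sums $\sum_{i\in I_j}p_i(y)\chi_i(y)$ is a minimal vanishing sum.
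\end{theorem}

\begin{corollary}\label{cor:one}
Consider an exponential polynomial of order $t\ge1$ whose coefficients and bases lie in a number field of degree $D$. If the bases generate a torsion-free group, then it has at most $t+2^{36t^3}D^{6t^2}$ zeros in $\Z$.
\end{corollary}

\begin{proof}
At a zero, either some $p_i$ vanishes or there is a minimal vanishing subsum with at least two terms. Apply Theorem~\ref{thm:SS} to each of the at most $2^t$ possible subsums.
\end{proof}

\subsection{Some consequences independent of the field}\label{sec:free}
We write $x=(m,n)$ for a point of $\Z^2$. An \emph{exponential} is a function $x\mapsto c\lambda^m\mu^n$ with $c,\lambda,\mu\in\C^\times$. It is \emph{periodic} if $\lambda$ and $\mu$ are roots of unity. An \emph{exponential sum} is a finite, possibly empty, sum of exponentials, called its terms. If $P$ is an exponential sum and $\sigma\in\Aut(\C)$, then $P^\sigma=\sigma\circ P$ is again an exponential sum. We fix a group $\cE$ of exponentials that contains the constants and is stable under $\Aut(\C)$.

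In this subsection, \emph{bounded} means bounded in terms of the number of given exponential sums and the number of their terms. The letter $T$ denotes a finite subset of $\Z^2$, and a subset of $T$ is \emph{large} if it has at least $\#T/c$ elements with $c$ bounded. A function \emph{has bounded degree on $T$} if its values on $T$ are algebraic numbers of bounded degree.

We use Theorem~\ref{thm:ESS} in the following form: on the set where a given sum of exponentials is a minimal vanishing sum, the quotient of any two terms takes boundedly many values.

\begin{lemma}\label{lem:average}
For each $x\in T$, let $\theta_x\in\C$ and let $A_x\subset\C$ be finite. Suppose that each $\theta_x$ is transcendental or has degree at least $2\#A_x$. Then there is $\sigma\in\Aut(\C)$ such that $\sigma(\theta_x)\notin A_x$ for at least half of the $x\in T$.
\end{lemma}

\begin{proof}
Let $L$ be a normal number field containing the algebraic $\theta_x$. A random automorphism of $L$ sends each of them outside $A_x$ with probability at least $1/2$. So some automorphism does this for at least half of them. Let $K_0$ be the field generated by all the $\theta_x$ and $A_x$. Extend the chosen automorphism to $\sigma\in\Aut(\C)$ so that a transcendence basis of $K_0$ is sent to numbers algebraically independent over $K_0$. Then $\sigma(\theta_x)\notin K_0$ whenever $\theta_x$ is transcendental.
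\end{proof}

\begin{lemma}\label{lem:rational}
Let $P_1,\dots,P_d$ be sums of exponentials from $\cE$ such that $(P_1(x):\dots:P_d(x))$ is a well-defined point of $\bP^{d-1}(\Q)$ for every $x\in T$. Then there are a large subset $T'$ and sums $Q_1,\dots,Q_d$ of boundedly many exponentials from $\cE$ that define the same point at each $x\in T'$, and all of whose terms have bounded degree on $T'$. If $P_1=1$, we can take $Q_1=1$.
\end{lemma}

\begin{proof}
Write $P_i=p_i(z)$, where $z=(z_1,\dots,z_s)\in\cE^s$ and the $p_i(Z)$ are Laurent polynomials in $s$ variables with bounded exponents. We use induction on $s$, allowing the bound on the exponents to grow at each step.

Divide the $p_i$ by their greatest common divisor and then by one of their terms. This does not change the projective points, it keeps the exponents bounded, and it is unnecessary if $p_1=1$. So we may assume that the $p_i$ are coprime and that the constant $1$ is among their terms $\tau_1,\dots,\tau_h$. Here a term includes its coefficient. If $s=0$, all the terms are now rational and we are done.

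Fix $\sigma\in\Aut(\C)$, and let $p_i^\sigma$ be obtained by applying $\sigma$ to the coefficients of $p_i$. By rationality, the Laurent polynomials
\[
p_i(Z)p_j^\sigma(Z')-p_j(Z)p_i^\sigma(Z')
\]
vanish at $(z(x),z^\sigma(x))$ for all $x\in T$. At each $x$, split all of them into minimal vanishing subsums. There are boundedly many possible splittings, and boundedly many possible values for the quotients of terms within a subsum. Fixing these data defines a coset of an algebraic subgroup of $\Gm^{2s}$ on which all the displayed polynomials vanish. The subgroup is cut out by characters with bounded exponents.

Passing to connected components, we divide $T$ into at most $c_1$ classes, with $c_1$ bounded independently of $\sigma$. Each class is mapped by $(z,z^\sigma)$ into a coset $H$ of a subtorus, and the displayed polynomials vanish on $H$. The subtorus belongs to a finite list that depends only on $s$ and the bound on the exponents. Call the class \emph{good} if both projections $H\to\Gm^s$ are surjective.

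If a class is not good, then $z$ maps it into a coset of a proper subtorus of $\Gm^s$, again from a finite list. (For the second projection, apply $\sigma^{-1}$.) On such a class, a monomial change of variables with bounded exponents lowers $s$. If for some $\sigma$ such a class has at least $\#T/(4c_1)$ elements, we conclude by induction. We may therefore assume that for every $\sigma$ at least three quarters of $T$ lies in good classes.

Consider a good class. The coordinate ring of $H$ is a ring of Laurent polynomials, and both projections are flat. Hence the $p_i(Z)$ remain coprime on $H$, and so do the $p_i^\sigma(Z')$. These two tuples are proportional on $H$, so $p_i^\sigma(Z')=u\,p_i(Z)$ on $H$ for all $i$, where $u$ is a constant times a monomial. Distinct monomials in $Z$ remain linearly independent on $H$, as do distinct monomials in $Z'$. Thus each $\tau_j^\sigma(Z')$ equals $u$ times some $\tau_k(Z)$. Applied to the term $1$, this shows that $u^{-1}$ is some $\tau_l(Z)$. Consequently, for $x$ in a good class,
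\begin{equation}\label{eq:Ax}
\sigma\bigl(\tau_j(z(x))\bigr)\in A_x:=\{\tau_k(z(x))/\tau_l(z(x)):1\le k,l\le h\}\quad\text{for all }j.
\end{equation}
The set $A_x$ does not depend on $\sigma$.

Let $T_1$ be the set of $x\in T$ for which some $\tau_j(z(x))$ is transcendental or has degree at least $2h^2$. By Lemma~\ref{lem:average}, there is a $\sigma$ for which \eqref{eq:Ax} fails on at least half of $T_1$. Hence $\#T_1\le\#T/2$, and we take $T'=T\setminus T_1$.
\end{proof}

A \emph{relation on $T$} among functions $t_1,\dots,t_d:T\to\Q$ is an identity $\sum_iP_it_i=0$ on $T$ whose coefficients $P_i$ are exponential sums with no common zero in $T$.

\begin{proposition}\label{prop:descent}
Suppose that $t_1,\dots,t_d:T\to\Q$ satisfy a relation on $T$ with terms in $\cE$. Then on a large subset they satisfy a relation with boundedly many terms, each of which lies in $\cE$ and has bounded degree on that subset.
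\end{proposition}

\begin{proof}
We use induction on $d$. After renumbering and passing to a large subset, $P_d$ has no zero in $T$. If $(P_1(x):\dots:P_d(x))$ is rational for at least half of the $x\in T$, as it always is when $d=1$, we apply Lemma~\ref{lem:rational}.

Otherwise, at more than half of the points some quotient $\theta_x=P_i(x)/P_d(x)$ is irrational. Lemma~\ref{lem:average}, with $A_x=\{\theta_x\}$, gives a $\sigma$ such that the sums $P_d^\sigma P_i-P_dP_i^\sigma$ $(i<d)$ have no common zero on at least a quarter of $T$. Since the $t_i$ take rational values, $\sum_iP_i^\sigma t_i=0$. Therefore
\[
\sum_{i<d}(P_d^\sigma P_i-P_dP_i^\sigma)\,t_i=0
\]
is a relation among $t_1,\dots,t_{d-1}$ on a large subset, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:field}
Let $z$ be an exponential of bounded degree on $T$. Then $z(T)$ lies in a number field of bounded degree. If $z$ is periodic, then $\#z(T)$ is bounded.
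\end{lemma}

\begin{proof}
Choose $x_0,x_1,x_2\in T$ whose affine span over $\Q$ contains $T$. The field $L_0=\Q(z(x_0),z(x_1),z(x_2))$ has bounded degree. For $x\in T$, some power of $\theta=z(x)$ lies in $L_0$. If $h=[L_0(\theta):L_0]$, then the norm of $\theta$ to $L_0$ is $\theta^h$ times a root of unity in $L_0(\theta)$, and this root of unity has bounded order. So there is a bounded $e$ with $z(x)^e\in L_0$ for all $x\in T$.

The quotients $z(x)/z(x_0)$ generate a homomorphic image of a subgroup of $\Z^2$. This group has two generators, each with $e$-th power in $L_0$, which proves the first claim. If $z$ is periodic, these quotients are roots of unity of bounded degree.
\end{proof}

\begin{proposition}\label{prop:both}
Suppose that $1,m,\dots,m^d$ satisfy a relation on $T$, and that $1,n,\dots,n^d$ satisfy a relation on $T$. Then $\#T$ is bounded.
\end{proposition}

\begin{proof}
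We first show that a line contains boundedly many points of $T$. We may parametrize its integer points by $k\in\Z$, with $m$, say, a non-constant affine function of $k$. Apply Theorem~\ref{thm:Schmidt} to the first relation $\sum_jP_jm^j=0$. If this identity holds on a residue class, then every $P_j$ vanishes there, by linear independence of the sequences $k^j\nu^k$. So these classes contain no point of $T$, and the claim follows.

It now suffices to cover a large subset of $T$ by boundedly many lines. Apply Proposition~\ref{prop:descent} twice, with $\cE$ the group of all exponentials, and then Lemma~\ref{lem:field}. We may then assume that all terms of both relations take their values on $T$ in a number field $L$ of bounded degree.

Fix $x_0\in T$ and let $\Lambda$ be the group generated by $T-x_0$. Each term has the form $z(x_0+y)=z(x_0)\chi(y)$ for a homomorphism $\chi:\Lambda\to L^\times$. Let $w$ be the number of roots of unity in $L$. Pass to a large subset lying in one class modulo $w\Lambda$, move $x_0$ into that subset, and replace $\Lambda$ by $w\Lambda$. The values of all the $\chi$ now generate a torsion-free group $\Gamma$. We may assume that $\Lambda$ has rank $2$, since otherwise $T$ lies on a line.

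Collecting terms with the same $\chi$, the two relations become non-empty sums
\[
\sum_\chi p_\chi(m)\chi(y)=0,\qquad\sum_\chi\tilde p_\chi(n)\chi(y)=0,
\]
with non-zero polynomials over $L$. Discard the boundedly many lines on which one of these polynomials vanishes. At each remaining point choose a minimal vanishing subsum of each equation. Both subsums have at least two terms, and on a large subset they are the same at all points.

By Theorem~\ref{thm:SS}, applied with two blocks, either this subset is bounded or there is a non-zero $y_1\in\Lambda$ at which the characters within each subsum agree. As $\Gamma$ is torsion-free, we may take $y_1$ primitive. Let $k:\Lambda\to\Z$ be a surjective homomorphism with kernel $\Z y_1$. Then $k(x-x_0)=am+bn+c$ for some $a,b,c\in\Q$ with $(a,b)\ne(0,0)$.

Let $\cR$ be the domain of finite sums $\sum_{\nu\in\Gamma}c_\nu\nu^k$ with $c_\nu\in L$. Dividing each subsum by one of its characters, we obtain non-zero polynomials $A,\tilde A\in\cR[\xi]$ whose specializations at $k=k(x-x_0)$ vanish at $\xi=m$ and $\xi=n$ respectively. Let $e,\tilde e$ be their degrees and $u,\tilde u\in\cR$ their leading coefficients. By Corollary~\ref{cor:one}, $u\tilde u$ vanishes for boundedly many $k$. This finishes the proof if $e\tilde e=0$. Otherwise put
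\[
R(\xi)=u^{\tilde e}\,\tilde u^{e}\prod_{\rho,\tilde\rho}(\xi-a\rho-b\tilde\rho-c),
\]
where $\rho$ and $\tilde\rho$ run over the roots of $A$ and $\tilde A$. By the theorem on symmetric functions, $R$ is a non-zero element of $\cR[\xi]$ with boundedly many terms and bounded degree. Substituting $\xi=k$ gives a non-zero exponential polynomial of bounded order. It vanishes at $k(x-x_0)$ for each of our points at which $u\tilde u\ne0$. By Corollary~\ref{cor:one}, $am+bn+c$ takes boundedly many values on these points.
\end{proof}

\section{Proof of Theorem~\ref{thm:affine}}\label{sec:affine}

\subsection{Some reductions}\label{sec:red}
The data are defined over a finitely generated field, so we may assume $K=\C$.

Let $x_n=f^n(x_0)$ be an infinite orbit of an affine map, and let $V$ be its affine span, of dimension at most $N$. The \emph{roots} of the orbit are $1$ and the eigenvalues of the linear part of $f|_V$. After deleting the first $N$ points of the orbit, all the roots are non-zero. Doing this for each orbit removes at most $rN$ points from $S$, so we assume that it has been done.

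The sequences $\ell(x_n)$, with $\ell$ an affine function, form a shift-invariant space $U$ of dimension $1+\dim V$ on which the shift is invertible. Such a space has a basis
\begin{equation}\label{eq:basis}
n^j\lambda^n\qquad(\lambda\text{ a root},\ 0\le j<e_\lambda).
\end{equation}
The orbit is polynomial exactly when all its roots are roots of unity. In that case $n\zeta^n\in U$ for some root $\zeta$, because the orbit is infinite.

Suppose that $r=2$, and let $U_1,U_2$ be the spaces attached to the two orbits. Applying an affine function to both orbits gives the principle behind all our equations:
\begin{equation}\label{eq:transfer}
\text{for each }u\in U_1\text{ there is }v\in U_2\text{ with }u(m)=v(n)\text{ for all }(m,n)\in S.
\end{equation}
The same holds with the two orbits exchanged.

\begin{lemma}\label{lem:segment}
Let $a_i\in\Q^\times$, $b_i\in\Q$ and $q_i\in\Q_{>0}$ for $1\le i\le r$. The points $(a_i[k]_{q_i}+b_i)_i$, with $k\in\N_0$, that lie in $\N_0^r$ form either the empty set or a segment with parameters $q_1^d,\dots,q_r^d$ for some $d\in\N$.
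\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:reparam}
[k_0+dk]_q=[k_0]_q+q^{k_0}[d]_q\,[k]_{q^d}.
\end{equation}
So we may assume that $k=0$ gives a point of $\N_0^r$. Fix $i$ and a prime $p$, and consider the condition that $a_i[k]_{q_i}$ be $p$-integral. If $q_i$ is a $p$-adic unit, it says that $k$ is a multiple of a fixed integer, because $[k]_{q_i}$ is the $k$-th iterate of $0$ under the permutation $t\mapsto q_it+1$ of $\Z/p^e\Z$. Otherwise $|[k]_{q_i}|_p$ is non-decreasing in $k$, and the condition defines an initial interval of $\N_0$. Only finitely many primes impose a condition. Non-negativity also defines an initial interval. So the admissible $k$ are the multiples of some $d$ in an initial interval, and we apply \eqref{eq:reparam} again.
\end{proof}

\begin{lemma}\label{lem:finite}
The intersection of $S$ with a linear or exponential segment is a finite union of segments of the same kind.
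\end{lemma}

\begin{proof}
We may assume that the segment $(n_i(k))_i$ is infinite. Then $n_i(k)\to\infty$, and $n_i(k)$ is eventually periodic modulo every integer. By \eqref{eq:basis}, the coordinates of $\Phi_i^{n_i(k)}(\alpha_i)$ agree for large $k$ with exponential polynomials in $k$. This is clear if $q_i=1$. If $q_i\ne1$, it holds because the roots of the $i$-th orbit are roots of unity. Now apply Theorem~\ref{thm:Schmidt} and \eqref{eq:reparam}.
\end{proof}

For the rest of this section, ``bounded'' and ``large'' refer to constants that depend only on $N$ and $r$. An \emph{exponential curve} is a curve $m=B+A\rho^n$ in $\R^2$ with $B\in\Q$, $A\in\R^\times$, $\rho>0$ and $\rho\ne1$. Theorem~\ref{thm:affine} reduces to the following statement.

\begin{proposition}\label{prop:two}
Let $r=2$.
\begin{itemize}
\item[(a)] If the orbits are unmixed, then $S$ lies on boundedly many lines.
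\item[(b)] If only the first orbit is polynomial, then $S$ lies on boundedly many exponential curves.
\end{itemize}
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:affine}]
Suppose that the orbits are unmixed. Applying (a) to each pair of indices $(1,i)$, we see that $S$ lies on boundedly many lines in $\R^r$. If such a line contains two points of $S$, its integer points are $(a_ik+b_i)_i$ with $k\in\Z$ and all $a_i\ne0$. Those in $\N_0^r$ correspond to an interval of values of $k$. On this interval, $S$ is cut out by $(r-1)N$ exponential polynomials in $k$ of order at most $2N+2$. By Theorem~\ref{thm:Schmidt}, their common zeros form boundedly many points and residue classes. This proves part (a) of the theorem.

Suppose that the orbits are mixed, with the first one polynomial and the second one not. Consider an exponential curve containing at least two of the pairs $(n_1,n_2)$. Let $(m_0,n_0)$ be the pair with least second coordinate, and let $d$ be the greatest common divisor of the differences $n_2-n_0$. Each $\rho^{n_2-n_0}=(n_1-B)/(m_0-B)$ is rational, so $q=\rho^d$ is rational. The pairs on this curve therefore have the form
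\[
\bigl(m_0+(m_0-B)(q-1)[k]_q,\ n_0+dk\bigr),\qquad k\in\N_0.
\]
By (a), after dividing $S$ into boundedly many parts, every other coordinate $n_i$ is a non-constant affine function over $\Q$ of $n_1$ or of $n_2$, according as the $i$-th orbit is polynomial or not. Lemmas~\ref{lem:segment} and~\ref{lem:finite} now give part (b) of the theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}
We use two elementary covering facts. If every subset of $S$ with no three collinear points has at most $c$ elements, then $S$ lies on at most $c^2$ lines, as one sees by taking a maximal such subset. Next, two distinct exponential curves meet in at most two points, by Rolle's theorem. So if every subset with no four points on an exponential curve has at most $c$ elements, then $S$ lies on at most $c+c^3$ exponential curves.

\smallskip
\emph{Case 1: neither orbit is polynomial.} Let $\lambda$ be a root of the first orbit that is not a root of unity. By \eqref{eq:transfer}, on $S$ we have
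\[
\lambda^m=\sum_{j=0}^NF_j(n)\,n^j,
\]
where the $F_j$ are exponential sums in $n$ with boundedly many terms. If $\lambda^m=F_0(n)$, then a minimal vanishing subsum containing $\lambda^m$ also contains a term $c\mu^n$ of $F_0$, and $\lambda^m\mu^{-n}$ takes one of boundedly many values. Each value confines $(m,n)$ to a line, since $\lambda$ is not a root of unity.

Outside these lines, the displayed identity is a relation among $1,n,\dots,n^N$. By symmetry, outside boundedly many further lines we also have a relation among $1,m,\dots,m^N$. By Proposition~\ref{prop:both}, boundedly many points of $S$ remain.

\smallskip
\emph{Case 2: both orbits are polynomial.} Let $T\subset S$ be finite with no three collinear points. Applying \eqref{eq:transfer} to $m\zeta^m$ gives a relation on $T$ among $m,1,n,\dots,n^N$ with periodic terms. Apply Proposition~\ref{prop:descent} with $\cE$ the group of periodic exponentials, and then Lemma~\ref{lem:field}. On a large subset we obtain a relation with constant coefficients.

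The values of $n$ on $T$ are distinct. So either this subset has at most $N$ points, or $m=P(n)$ on it for a polynomial $P$ of degree at most $N$. In the same way, we may assume that $n=Q(m)$ on a large subset of it. If $P\circ Q$ is not the identity, that subset has at most $N^2$ points. If it is the identity, then $P$ is linear and the subset has at most two points. Thus $\#T$ is bounded.

\smallskip
\emph{Case 3: only the first orbit is polynomial.} It suffices to show that every finite $T\subset S$ has a large subset on an exponential curve. This is trivial if $\#T$ is bounded. So at each step we may pass to a large subset and discard boundedly many points.

Let $\mu$ be a root of the second orbit that is not a root of unity. Applying \eqref{eq:transfer} to $\mu^n$ and to $m\zeta^m$, we obtain for $x=(m,n)\in S$
\begin{align*}
\mu^n&=G_x(m),&G_x(\xi)&=\sum_jg_j(m)\,\xi^j,\\
m&=F_x(n),&F_x(\xi)&=\zeta^{-m}\sum_jf_j(n)\,\xi^j.
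\end{align*}
Here the $f_j$ and $g_j$ are exponential sums with boundedly many terms, and the terms of the $g_j$ are periodic. Let $\cE$ be the group of exponentials $c\eta^m\nu^n$ with $\eta$ a root of unity. The value of a non-periodic element of $\cE$ determines $n$, and hence determines the point of $S$.

If the polynomial $G_x$ is constant, then $\mu^n=g_0(m)$. By Theorem~\ref{thm:ESS}, this happens at boundedly many points of $S$. If neither $G_x$ nor $F_x$ is constant, then $m$ and $n$ are roots of the non-zero polynomials $G_x(\xi)-\mu^n$ and $G_x(F_x(\xi))-\mu^n$. By Proposition~\ref{prop:both}, this too happens at boundedly many points. So we may assume that on $T$ the polynomial $G_x$ is non-constant and $m=\zeta^{-m}f_0(n)$.

Apply Lemma~\ref{lem:rational} to $(1:\zeta^{-m}f_0(n))$. On a large subset, $m$ is then a sum of boundedly many elements of $\cE$ of bounded degree. By Lemma~\ref{lem:field}, we may assume that every periodic term, and every periodic quotient of two terms, is constant on $T$. Merging terms, we get
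\[
m=w(x):=B+\sum_{i=1}^sA_i\eta_i^m\nu_i^n\qquad(x\in T),
\]
where $s$ is bounded, $A_i\ne0$, the $\eta_i$ are roots of unity, and no $\nu_i$ or $\nu_i/\nu_j$ $(i\ne j)$ is a root of unity. We have $s\ge1$, because $m$ is not constant on $T$.

We claim that $s=1$. The exponential sum $H(x)=\sum_jg_j(m)w(x)^j-\mu^n$ has boundedly many terms, all in $\cE$, and it vanishes on $T$. At each point of $T$, split it into minimal vanishing subsums. At only boundedly many points can one of these contain two terms with a non-periodic quotient.

Fix any other point $x=(m,n)\in T$. For a sufficiently divisible $M$, each subsum still vanishes at $(m,n+Mk)$ for every $k\in\Z$. Thus
\[
G_x\bigl(w(m,n+Mk)\bigr)=\mu^{n+Mk}\qquad(k\in\Z).
\]
We may also choose $M$ so that $\mu^M$ and the $\nu_i^M$ generate a torsion-free group. In the corresponding ring of Laurent polynomials, the right side is a unit. So if $\xi_0$ is a root of $G_x$, then $w(m,n+Mk)-\xi_0$ is a unit and has a single term. The bases $\nu_i^M$ are distinct and different from $1$, so $s=1$.

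We now have $m=B+z(x)$ on $T$, with $z=A_1\eta_1^m\nu_1^n$. If $B\notin\Q$, choose $\sigma\in\Aut(\C)$ with $\sigma(B)\ne B$. Then $z-z^\sigma=\sigma(B)-B$ on $T$. By Theorem~\ref{thm:ESS}, $z$ takes boundedly many values on $T$, and $\#T$ is bounded. If $B\in\Q$, then $z$ is real on $T$ and has constant sign on at least half of $T$. On that half, $m=B\pm|A_1|\,|\nu_1|^n$. Finally $|\nu_1|\ne1$, because $m$ is not constant. This is an exponential curve. \qed

\section{Proof of Theorem~\ref{thm:main} and further remarks}\label{sec:semiab}

\subsection{Some reductions}
Put $N=2g$ and $E=X(K)\otimes\Q$. An endomorphism $\varphi$ of $X$ is killed by a monic integer polynomial of degree at most $N$, namely the product of its characteristic polynomials on the maximal torus and on the abelian quotient. If $\Phi$ is $\varphi$ followed by a translation, then
\[
\Phi^{n+1}(\alpha)-\Phi^n(\alpha)=\varphi^n(\Phi(\alpha)-\alpha).
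\]
So every orbit satisfies a monic linear recurrence over $\Z$ and lies in a finitely generated group. Its image in $E$ is an orbit of an affine map, and the affine span of this image has dimension at most $N$. The image of an infinite orbit is infinite, since a finitely generated abelian group has finite torsion.

In the rest of this subsection, an orbit means an infinite orbit of an affine self-map of $E$ whose span has dimension at most $N$. Roots are defined as in Section~\ref{sec:red}. The roots of two orbits generate a number field $L$ of degree at most $(N!)^2$. When they are non-zero, \eqref{eq:basis} and \eqref{eq:transfer} hold with coefficients in $L$. \emph{Few} now means at most $\exp(O(N^6))$, with an absolute implied constant. Theorem~\ref{thm:SS} and Corollary~\ref{cor:one}, applied over $L$, give few solutions whenever $B$ or $t$ is $O(N^2)$.

Call an orbit \emph{neat} if its roots are non-zero and generate a torsion-free group. By Corollary~\ref{cor:one}, a proper affine subspace of the span of a neat orbit $(x_m)$ contains $x_m$ for few $m\in\Z$. Here $x_m$ makes sense for $m<0$, because the map is invertible on the span.

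The number $M$ of roots of unity in $L$ is $\exp(O(N\log N))$, and the $M$-th powers of the non-zero roots generate a torsion-free group. So, after deleting the first $N$ points, each of two given orbits splits into $M$ neat orbits of the $M$-th iterate. The roots of all these suborbits together generate a torsion-free group.

\begin{lemma}\label{lem:lines}
Let $(x_m)$ and $(y_n)$ be unmixed orbits whose roots are non-zero and together generate a torsion-free group. Then $S_0=\{(m,n)\in\N_0^2:x_m=y_n\}$ lies on few lines.
\end{lemma}

\begin{proof}
If both orbits are polynomial, their only root is $1$. Then \eqref{eq:transfer} gives $m=P(n)$ and $n=Q(m)$ on $S_0$, with polynomials of degree at most $N$. So $S_0$ has at most $N^2$ points or lies on a line.

Suppose that neither orbit is polynomial. Let $T\subset S_0$ be finite, with no three collinear points and with $mn\ne0$ on $T$. It suffices to show that $T$ has few elements, so assume that $\#T>\exp(C_1N^6)$ for a sufficiently large absolute constant $C_1$.

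Let $\lambda\ne1$ be a root of the first orbit, and let $m^j\lambda^m\in U_1$. By \eqref{eq:transfer}, we have $m^j\lambda^m=\sum_\mu Q_\mu(n)\mu^n$ on $T$. Shrinking $T$ by a factor of at most $2^{N+1}$, we may assume that a fixed subsum containing $m^j\lambda^m$ is a minimal vanishing sum throughout $T$. If it involved two different $\mu$, then Theorem~\ref{thm:SS} would apply with $B=O(N^2)$, and $T$ would have few elements. So it involves exactly one. The same argument works with the two orbits exchanged, and we use it three times in all.

First, we may assume that on $T$
\begin{equation}\label{eq:first}
\lambda^m=Q(n)\mu^n.
\end{equation}
The polynomial $Q$ is not constant, since $T$ does not lie on a line. Put $\mu_1=\mu$ if $\mu\ne1$, and otherwise let $\mu_1\ne1$ be any root of the second orbit. We may assume that on $T$
\begin{equation}\label{eq:second}
\mu_1^n=P(m)\lambda_1^m.
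\end{equation}
By Theorem~\ref{thm:SS} for the system formed by \eqref{eq:first} and \eqref{eq:second}, there is $(a,b)\ne(0,0)$ with $\lambda^a=\mu^b$ and $\mu_1^b=\lambda_1^a$. If $\mu=1$, these equations force $a=b=0$. Hence $\mu_1=\mu\ne1$, both $a$ and $b$ are non-zero, and $\lambda_1=\lambda$.

Since $Q$ is not constant, $n\mu^n\in U_2$. The same reasoning therefore lets us assume that $n\mu^n=P_1(m)\lambda^m$ on $T$. Thus $n=P_1(m)/P(m)$.

The group generated by $\lambda$ and $\mu$ is torsion-free of rank $1$. Write $\lambda=\nu^{b'}$ and $\mu=\nu^{a'}$, and put $k=a'n-b'm$. On $T$, both $k$ and $\nu^k=P(m)$ are rational functions of $m$ over $L$ of degree at most $N+1$. Two such functions satisfy a non-zero polynomial equation over $L$ of degree $O(N)$ in each variable. So $k$ is a zero of a non-zero exponential polynomial of order $O(N^2)$, and it takes few values by Corollary~\ref{cor:one}. Each value accounts for at most two points of $T$. This contradicts the choice of $C_1$.
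\end{proof}

\begin{proposition}\label{prop:rigid}
There is $c_1=\exp(O(N^6))$ with the following property. Let $x_m=f_1^m(x_0)$ be a neat orbit with span $V$, and let $y_n=f_2^n(y_0)$ be any orbit. Let $T$ be a subset of $S_0=\{(m,n)\in\N_0^2:x_m=y_n\}$ with more than $c_1$ elements.
\begin{itemize}
\item[(a)] If the orbits are unmixed, then $T$ contains points $(m,n)$ and $(m+a,n+b)$ such that $b>0$ and $f_2^b=f_1^a$ on $V$. Moreover, $S_0$ lies on a line.
\item[(b)] If only $(y_n)$ is polynomial, then $n=Aq^m+B$ on $S_0$ for some $A\in\Q^\times$, $B\in\Q$ and $q\in\Q\setminus\{0,\pm1\}$. The number $q$ depends only on $(x_m)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Split both orbits modulo $M$ as above and apply Lemma~\ref{lem:lines} to each pair of suborbits. Apart from few points, $T$ is covered by few sets
\[
\{(m_0+a_0k,\ n_0+b_0k):k\in\N_0\},
\]
where $n_0\ge N$, $b_0>0$, $a_0\ne0$, and $M$ divides $a_0$ and $b_0$. The coordinates of $x_{m_0+a_0k}-y_{n_0+b_0k}$ are exponential polynomials in $k$ of order at most $2N+2$, with bases in a torsion-free group. If $c_1$ is large enough, one of these sets contains so many points of $T$ that, by Corollary~\ref{cor:one}, the difference vanishes for all $k\ge0$.

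The points $x_{m_0+a_0k}$ span $V$, so $f_2^{b_0}=f_1^{a_0}$ on $V$. Any two points of $T$ in this set give the first assertion.

Now let $(m,n),(m',n')\in S_0$ with $n<n'$. For $k\ge0$ we have
\[
f_2^{n'-n}(x_{m+ak})=f_2^{n'-n}f_2^{bk}(x_m)=f_2^{bk}(x_{m'})=x_{m'+ak}.
\]
Hence $f_2^{n'-n}=f_1^{m'-m}$ on $V$. Taking $b$-th iterates gives $a(n'-n)=b(m'-m)$, so $S_0$ lies on a line.

(b) Split $(y_n)$ into neat suborbits, and choose the one, say $P(k)=y_{n_0+Mk}$, that accounts for the most points of $T$. Then $P$ is a polynomial map, and $f_2^M(P(t))=P(t+1)$ for all $t\in\Q$. If $c_1$ is large enough, the common points span both $V$ and the span of this suborbit, so the two spans coincide.

Put $e=\dim V$. By \eqref{eq:basis}, the affine functions $V\to\Q$ have a basis $\ell_0,\dots,\ell_e$ with $\ell_j(P(t))=t^j$. Put $w_j(m)=\ell_j(x_m)$ and $w=w_1$. For $j<e$, the exponential polynomial $w_{j+1}-ww_j$ has order $O(N^2)$ and vanishes at all these common points. So it is zero if $c_1$ is large enough. Therefore $x_m=P(w(m))$ for all $m$, and $U_1$ is spanned by $1,w,\dots,w^e$.

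Since $U_1$ is shift-invariant, $w(m+1)=\pi(w(m))$ for some $\pi\in\Q[t]$, and $\pi(w)^e\in U_1$. As $w$ takes infinitely many values, $\pi$ has degree $1$. Let $q$ be its leading coefficient. We have $q\ne\pm1$, because $(x_m)$ is not polynomial. So $w(m)=A_0q^m+B_0$ with $A_0\in\Q^\times$ and $B_0\in\Q$. The roots of $(x_m)$ are then $1,q,\dots,q^e$, and this set determines $q$.

Finally, let $(m,n),(m',n')\in S_0$ with $n<n'$, and put $s=w(m')-w(m)$. Applying $f_2^{Mk}$ to $f_2^{n'-n}(x_m)=x_{m'}$ shows that
\[
f_2^{n'-n}(P(t))=P(t+s)
\]
for all $t\in w(m)+\N_0$, and hence for all $t\in\Q$. Taking $M$-th iterates gives $n'-n=Ms$. Thus $n-Mw(m)$ is constant on $S_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part (a).} Renumber the orbits so that the first is not polynomial, unless all of them are. Split the image of the first orbit in $E$ into $N$ points and few neat orbits. This divides $S$ into few parts, and the initial points account for at most $N$ elements.

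Consider a part with more than $c_1$ elements, and let $m$ be the index along the corresponding neat orbit. Apply Proposition~\ref{prop:rigid} to this neat orbit and each of the other $r-1$ orbits. On the whole part, each $n_i$ is either a non-constant affine function of $m$ over $\Q$, or has the form $A_iq^m+B_i$. The second form occurs exactly when the orbits are mixed and the $i$-th is polynomial, and $q$ is the same for all such $i$. If $q<0$, we separate even and odd $m$. By Lemma~\ref{lem:segment}, the part is contained in at most two segments of the required kind. So $S$ is covered by few segments, however large $r$ is.

It remains to see that Lemma~\ref{lem:finite} holds in the present setting. Write the group generated by the $r$ orbits as $\Z^s\oplus F$ with $F$ finite. The components in $\Z^s$ are handled by the proof of that lemma. The component of each orbit in $F$ satisfies a monic recurrence, so it is eventually periodic. It remains eventually periodic after substituting $n_i(k)$. This proves (a).

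\smallskip
\emph{Part (b).} Write $\Phi=\Phi_1$, $\alpha=\alpha_1$ and $x_m=\Phi^m(\alpha)$. The map $\Phi|_Y:Y\to Y$ is dominant. Every suborbit $\{x_{j+Mk}:k\in\N_0\}$ is dense in $Y$: for a given $M$ one of them is dense by irreducibility, and the others follow by applying $\Phi$.

Fix $i\ge2$ and put $\Psi=\Phi_i$ and $S_i=\{(m,n):x_m=\Psi^n(\alpha_i)\}$. Let $\cL$ be the set of $(a,b)\in\Z\times\N$ with $\Psi^b|_Y=(\Phi|_Y)^a$, where $a<0$ is allowed only if $\Phi|_Y$ is an automorphism. For $b\in\N$ and $j,j'\in\N_0$,
\begin{equation}\label{eq:cancel}
\Psi^b\circ\Phi^j=\Phi^{j'}\text{ on }Y\quad\Longrightarrow\quad(j'-j,b)\in\cL.
\end{equation}
Indeed, dominance lets us cancel $\Phi^{\min(j,j')}$ on the right. If $j>j'$, then $\Psi^b\circ\Phi^{j-j'}|_Y$ is the inclusion of $Y$. So $\Phi^{j-j'}|_Y$ is a closed immersion of $Y$ into itself, and hence an automorphism.

If $\#S>c(g)$ and $C$ is large enough, then one of the suborbits of $(x_m)$ that are neat in $E$ accounts for more than $c_1$ points of $S_i$. Apply Proposition~\ref{prop:rigid}(a) with $T$ the set of these points. In the original indexing, we obtain $(m,n),(m+a,n+b)\in S_i$ with $b>0$ and $a\ne0$, such that $\Psi^b=\Phi^a$ on the span of this suborbit in $E$.

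Put $j=\max(0,-a)$ and $j'=\max(0,a)$. On the suborbit, the morphism $\Psi^b\circ\Phi^j-\Phi^{j'}$ takes torsion values in a finitely generated group, so it takes finitely many values. Since the suborbit is dense in the irreducible variety $Y$, this morphism is constant on $Y$. It vanishes at $x_{m-j}$, so it is zero on $Y$. By \eqref{eq:cancel}, $(a,b)\in\cL$. This is the second assertion of (b).

Put $h=(\Phi|_Y)^a=\Psi^b|_Y$. The orbit $\cO_h(\alpha)$ is dense in $Y$. We have seen this for $a>0$. For $a<0$, the automorphism $h$ maps the closure of $\cO_h(\alpha)$ into itself, hence onto itself by noetherianity, and so this closure contains $\cO_{\Phi^{-a}}(\alpha)$.

Let $(m,n),(m',n')\in S_i$ with $n<n'$. For $k\ge0$ we have
\[
\Psi^{n'-n}\Phi^m(h^k(\alpha))=\Psi^{n'-n}\Psi^{bk}(x_m)=\Psi^{bk}(x_{m'})=\Phi^{m'}(h^k(\alpha)).
\]
By density and \eqref{eq:cancel}, $(m'-m,n'-n)\in\cL$.

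An element of $\cL$ is determined by its second coordinate, because $\alpha$ is not preperiodic. The set $\cL$ is closed under addition. By \eqref{eq:cancel}, it is also closed under subtraction whenever the second coordinate stays positive. So $\cL$ consists of the positive multiples of one vector $(a_0,b_0)$, with $a_0\ne0$. If $(m_0,n_0)$ is the point of $S_i$ with least second coordinate, it follows that
\[
S_i=\{(m_0+a_0k,\ n_0+b_0k):\ k\in\N_0,\ m_0+a_0k\ge0\}.
\]
This holds for each $i\ge2$. The first coordinates of the points of $S$ therefore form an intersection of finite or infinite arithmetic progressions, which is again such a progression. Each $n_i$ is an affine function of $n_1$ on $S$. Hence $S$ is a linear segment.

\smallskip
\emph{Part (c).} Keep the notation $x_m=\Phi^m(\alpha)$. The closures of the tails of this orbit stabilize to a closed set $Y_\infty$. The map $\Phi$ sends $Y_\infty$ dominantly to itself, so it permutes the irreducible components. Let $\ell$ be least with $x_\ell\in Y_\infty$, and let $M$ be the length of the cycle of a component through $x_\ell$. This cycle contains a tail of the orbit, so it consists of all the components of $Y_\infty$. Hence $\kappa=\ell+M$.

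For $0\le j<M$, the orbit of $x_{\ell+j}$ under $\Phi^M$ lies in the $j$-th component of the cycle. It is dense in that component, because these $M$ orbits together are dense in $Y_\infty$. Apply (b) to each of them. Each contributes one linear segment or at most $c(g)$ points to $S$. Each of $x_0,\dots,x_{\ell-1}$ contributes at most one point. \qed

\subsection{Further remarks}\label{sec:remarks}
We finish by showing that the restrictions in Theorems~\ref{thm:main} and~\ref{thm:affine} are necessary. All the examples are over $\C$.

\begin{proposition}\label{prop:sharp}
Let $t$ be an odd prime. For arbitrarily large $\kappa$, there are two orbits of endomorphisms of $\Gm^{t+2}$ with the following properties: no eigenvalue of either endomorphism is a root of unity, the closure of the first orbit has $\kappa$ components, and $S$ is not a union of fewer than $\kappa^{1-2/t}$ segments.
\end{proposition}

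\begin{proof}
Let $p$ be a prime. Identify the $p$-torsion of $\Gm^t$ with the additive group of $\F_{p^t}$, and let $\eta$ be the point corresponding to $1\in\F_{p^t}$. Choose a generator $\omega$ of $\F_{p^t}^\times$ and an endomorphism $\varphi$ of $\Gm^t$ that acts on the $p$-torsion as multiplication by $\omega$. The characteristic polynomial of $\varphi$ is irreducible of odd degree $t\ge3$, so it is not cyclotomic.

In coordinates $(u,v,w)\in\Gm\times\Gm^t\times\Gm$, put
\[
\Phi_1(u,v,w)=(u^2,\varphi(v),1),\qquad\Phi_2(u,v,w)=(u^2,\varphi(v),v_1),
\]
and $\alpha_1=\alpha_2=(2,\eta,1)$. Then $\kappa=p^t-1$ and
\[
S=\{(0,0)\}\cup\{(k+1,k+1):k\in\N_0,\ \omega^k\in H\},
\]
where $H$ is an $\F_p$-hyperplane of $\F_{p^t}$. The admissible $k$ fill $(p^{t-1}-1)/(p-1)\ge p^{t-2}$ residue classes modulo $M=(p^t-1)/(p-1)$.

Suppose that an infinite progression with difference $d$ is admissible. Then $\omega^d$ does not generate the field $\F_{p^t}$. Since $t$ is prime, $\omega^d\in\F_p$, and so $M$ divides $d$. Thus each admissible class needs its own infinite segment.
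\end{proof}

The next two examples show that for mixed orbits the number of segments making up $S$ cannot be bounded, although the number needed to cover $S$ can.

\begin{example}
Let $p_1,\dots,p_s$ be distinct odd primes, let $\ell_i$ be a prime factor of $2^{p_i}-1$, and let $\zeta$ be a root of unity of order $\ell_1\cdots\ell_s$. On $\Gm^2$ put
\[
\Phi_1(u,v)=(2u,uv),\qquad\Phi_2(u,v)=(\zeta^{-1}u^2,\ \zeta^{-3}uv^4),
\]
with $\alpha_1=(\zeta,1)$ and $\alpha_2=(2\zeta,\zeta)$. By induction,
\[
\Phi_1^m(\alpha_1)=\bigl(2^m\zeta,\ 2^{\binom m2}\zeta^m\bigr),\qquad
\Phi_2^n(\alpha_2)=\bigl(2^{2^n}\zeta,\ 2^{\binom{2^n}2}\zeta^{(4^n+2)/3}\bigr).
\]
Along both orbits, $|u|$ and $\log|v|/\log|u|$ tend to infinity, so both are Zariski dense. Since $4^n+2-3\cdot2^n=(2^n-1)(2^n-2)$ and $2$ has order $p_i$ modulo $\ell_i$, we get
\[
S=\{(2^n,n):\ n\equiv0\text{ or }1\pmod{p_i}\text{ for all }i\}.
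\]
An infinite progression of admissible $n$ has difference divisible by every $p_i$. So at least $2^s$ segments are needed, although $g=2$ and $\kappa=1$.
\end{example}

\begin{example}
Let $\zeta$ be a root of unity of odd prime order $p$, and let $e$ be the order of $2$ modulo $p$. On $\C^2$, take the orbit of $(0,1)$ under $(u,v)\mapsto(u+1,\zeta v)$ and the orbit of $(1,1)$ under $(u,v)\mapsto(2u,\zeta v)$. Then
\[
S=\{(2^n,n):\ 2^n\equiv n\pmod p\},
\]
and the admissible $n$ fill $e$ residue classes modulo $ep$. If $n+dk$ is admissible for all $k\ge0$, then $k=e$ gives $p\mid d$, and then $k=1$ gives $e\mid d$. So at least $e>\log_2p$ segments are needed.
\end{example}

\end{document}
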